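\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm]{geometry}
\usepackage{lmodern,amssymb,amsthm,amsmath}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\bba}{\mathbf{a}}
\newcommand{\vis}{v_{\mathrm{is}}}

\title{A short proof of the asymptotic of the maximal displacement\\ in a branching random walk through interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
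We consider a branching random walk whose reproduction law changes at finitely many macroscopic times. Mallein showed that its maximal displacement is the sum of a linear term, a logarithmic correction and a tight remainder. We give a short proof of this theorem, for any number of interfaces and general reproduction laws. It uses the many-to-one lemma and classical estimates for random walks above a constant level.
\end{abstract}

\section{Introduction}

In a branching random walk, each individual is replaced after one unit of time by children, which are scattered around it according to a point process. When the law of this point process is fixed, the maximal displacement $M_n$ at time $n$ is well understood. Its linear growth goes back to Hammersley \cite{Ham}, Kingman \cite{Kin} and Biggins \cite{Big}. The logarithmic correction is due to Hu and Shi \cite{HS} and to Addario-Berry and Reed \cite{ABR}, who also obtained tightness. A\"id\'ekon \cite{Aid} proved convergence in law. Shorter proofs were given by A\"id\'ekon and Shi \cite{AS} for the correction, and by Mallein \cite{Mal16} for tightness.

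Fang and Zeitouni \cite{FZ} let the variance of a Gaussian branching random walk change at time $n/2$, and found that the correction is a discontinuous function of the two variances. Mallein \cite{Mal} treated general reproduction laws and any number of changes, which he called interfaces. Ouimet \cite{Oui} gave another proof in the Gaussian case, under a restriction on the variances, and Luo \cite{Luo} studied the extremal process when there is one interface.

The purpose of this article is to give a simpler proof of the main theorem of \cite{Mal}. The original one relies on a spinal decomposition, a ballot theorem for curved boundaries, a local limit theorem for conditioned walks, and moment computations carried out separately for each type of stage. We need none of these. Besides textbook facts, such as Donsker's theorem and maximal inequalities, we quote only the ordinary local limit theorem and the upper bound in the ordinary ballot theorem.

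Throughout, $c$ and $C$ denote positive constants that do not depend on $n$ and may vary from one occurrence to the next. We write $\log_+x=\log\max(1,x)$, and $|I|$ for the length of an interval $I$.

\subsection{The model}

Let $0=\alpha_0<\alpha_1<\cdots<\alpha_P=1$ and $d_p=\alpha_p-\alpha_{p-1}$. Let $L_1,\ldots,L_P$ be point processes on $\R$, possibly with infinitely many points, such that
\begin{equation}\label{eq:breed}
 \forall p\le P,\quad \P(L_p=\emptyset)=0\quad\text{and}\quad \E(\#L_p)>1.
\end{equation}
The process of length $n$ starts from one individual at the origin. If $\floor{n\alpha_{p-1}}<k\le\floor{n\alpha_p}$, we say that $k$ belongs to \emph{stage} $p$ and write $p(k)=p$. Generation $k$ is then formed by giving each individual of generation $k-1$ children, whose displacements are an independent copy of $L_p$.

Individuals carry their Ulam--Harris labels. We denote by $V(u)$ the position of $u$, by $|u|$ its generation, by $\pi u$ its parent and by $u_k$ its ancestor in generation $k$. We write $u\ge v$ if $u$ is $v$ or descends from $v$. Let $\calF_k$ be the $\sigma$-field generated by the first $k$ generations, and $M_n=\max_{|u|=n}V(u)$.

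\subsection{Assumptions and main result}

For $\theta>0$, $a\in\R$ and $\bba\in\R^P$, we set
\[
 \kappa_p(\theta)=\log\E\sum_{\ell\in L_p}e^{\theta\ell},\qquad
 \kappa_p^*(a)=\sup_{\theta>0}\,[\theta a-\kappa_p(\theta)],\qquad
 K^*(\bba)_p=\sum_{q=1}^p d_q\kappa_q^*(a_q).
\]
The speed of the process is $\vis=\sup\{\sum_p d_pa_p:\ K^*(\bba)_p\le0\text{ for all }p\le P\}$. We assume that
\begin{equation}\label{eq:opt}
 \text{this supremum is attained at some $\bba$, and each $\kappa_p^*$ is differentiable at $a_p$.}
\end{equation}
We fix this $\bba$, and write $\theta_p=(\kappa_p^*)'(a_p)$, $K_p^*=K^*(\bba)_p$ and $K_0^*=0$. The following optimality conditions appear in \cite{Mal}. A direct proof is given in Appendix~\ref{app:opt}.

\begin{lemma}\label{lem:opt}
Under \eqref{eq:breed} and \eqref{eq:opt}, we have $0<\theta_1\le\cdots\le\theta_P$ and $K_P^*=0$. Moreover, $K_p^*=0$ whenever $\theta_p<\theta_{p+1}$.
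\end{lemma}

Let $\phi_1<\cdots<\phi_T$ be the values taken by $(\theta_p)$. The stages with $\theta_p=\phi_t$ form an interval $\{f_t,\ldots,l_t\}$, which we call the $t$-th \emph{block}. By the lemma, $K^*_{f_t-1}=K^*_{l_t}=0$. We set
\[
 \lambda=\sum_{t=1}^T\frac{1+\ind{K^*_{f_t}=0}+\ind{K^*_{l_t-1}=0}}{2\phi_t},\qquad
 B=\{p:K^*_{p-1}=K^*_p=0\},\qquad X_p=\sum_{\ell\in L_p}e^{\theta_p\ell}.
\]
The integrability assumptions are
\begin{gather}
 \E\sum_{\ell\in L_p}\ell^2e^{\theta_p\ell}<+\infty\quad\text{for all }p\le P,\label{eq:var}\\
 \E[X_p(\log_+X_p)^2]<+\infty\quad\text{if }p\in B,\qquad \E[X_p\log_+X_p]<+\infty\quad\text{if }p\notin B.\label{eq:int}
\end{gather}
Finally, we use the duality relation $a_p=\kappa_p'(\theta_p)$, in the form
\begin{equation}\label{eq:mean}
 a_p=\E\sum_{\ell\in L_p}\ell e^{\theta_p\ell-\kappa_p(\theta_p)}\quad\text{for all }p\le P.
\end{equation}
By convex duality, it holds automatically if $\kappa_p$ is finite in a neighbourhood of $\theta_p$.

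\begin{theorem}[Mallein \cite{Mal}]\label{thm:main}
Under assumptions \eqref{eq:breed}--\eqref{eq:mean}, we have
\[ M_n=n\vis-\lambda\log n+O_\P(1), \]
that is, the sequence $(M_n-n\vis+\lambda\log n)_{n\ge1}$ is tight.
\end{theorem}

\begin{remark}\label{rem:hyp}
The proof in \cite{Mal} uses all of these assumptions, but the statement printed there differs from ours in two places. First, \eqref{eq:mean} is left implicit. It is used in Section 4 of that article. Second, the first condition in \eqref{eq:int} is printed with $\widetilde X_p=\sum\ell e^{\theta_p\ell}$ inside the logarithm. The proof (Section 4.1.2) uses it with $\sum(1+\ell_+)e^{\theta_p\ell}\ge X_p$, and this implies our condition. Both corrections are needed: Appendix~\ref{app:hyp} gives a counterexample to the printed statement for each of them.
\end{remark}

As in \cite{Mal}, we study one block at a time. For the upper bound, we cut each trajectory at its extremum over a final time interval, an idea of A\"id\'ekon \cite[Section 3.1]{Aid}. We apply it to the low-temperature partition function, studied in \cite{HS} in the homogeneous case, instead of the maximum. The estimate then reduces to a single sum, and the blocks are joined by Jensen's inequality.

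For the lower bound, we use the second moment method with the two-level barrier of \cite{AS}. In \cite{Aid,Mal,Mal16}, one imposes at each time a constraint on the position and another on the offspring. We replace all of them by a bound on one sum along the ancestral line. Such sums are familiar from \cite{Lyo} and from branching processes in random environment \cite{AGKV}. Ours is chosen so that the second moment is at most a constant times the first. To estimate the first moment, we adapt an idea of Molchan \cite{Mol} on exponential functionals, together with a monotonicity argument found in \cite{AGP}.

Section~\ref{sec:mto} associates a random walk with each block, and Section~\ref{sec:rw} contains the estimates on this walk. In Section~\ref{sec:tail} we bound the maximal displacement in one block, then prove Theorem~\ref{thm:main}.

\section{The many-to-one lemma in a block}\label{sec:mto}

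Until the end of Section~\ref{sec:mono}, we consider the $t$-th block alone, started at time $0$ from one individual at the origin. We write $\theta=\phi_t$, $f=f_t$ and $l=l_t$. We allow stage $p$ to last any number $n_p$ of generations with $|n_p-nd_p|\le\log n$, and define $p(k)$ accordingly. All estimates are for $n$ large enough, and are uniform in these lengths. We set
\[
 N=\sum_{p=f}^ln_p,\qquad b=\ind{f\in B},\qquad b'=\ind{l\in B},\qquad
 m=\frac{1+b+b'}2\log n,\qquad s=\floor{n\min_pd_p/5}.
\]
Every stage lasts at least $4s$ generations. We replace the positions by
\[ U(u)=\sum_{k=1}^{|u|}\kappa_{p(k)}(\theta)-\theta V(u), \]
and our goal is to show that $\min_{|u|=N}U(u)=m+O_\P(1)$. To each individual $u$ other than the root we attach
\[
 \Delta(u)=U(u)-U(\pi u),\qquad \xi(u)=\sum_{v:\,\pi v=\pi u}(1+|\Delta(v)|)e^{-\Delta(v)},\qquad
 \zeta(u)=|\Delta(u)|+\log_+\xi(u).
\]
Let $(\Delta_k,\zeta_k)_{k\le N}$ be independent pairs, with laws given by
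\[ \E F(\Delta_k,\zeta_k)=\E\sum_ue^{-\Delta(u)}F(\Delta(u),\zeta(u)), \]
where the sum is over the children of one individual of generation $k-1$. These are probability laws, by definition of $\kappa_p$. We write $S_k=\Delta_1+\cdots+\Delta_k$ and $g_k=\E S_k$. The following identity is classical.

\begin{lemma}[Many-to-one]\label{lem:mto}
Let $j\le k\le N$ and let $F\ge0$ be measurable. If $|v|=j$ and $U(v)=x$, then
\[
 \E\Big[\sum_{|u|=k,\,u\ge v}F\big(U(u_i),\zeta(u_i);\,j<i\le k\big)\,\Big|\,\calF_j\Big]
 =\E\Big[e^{S_k-S_j}F\big(x+S_i-S_j,\zeta_i;\,j<i\le k\big)\Big].
\]
\end{lemma}

\begin{proof}
For $k=j+1$ this is the definition of $(\Delta_k,\zeta_k)$. The general case follows by induction on $k$, conditioning on $\calF_{k-1}$.
\end{proof}

In particular $\sum_{|u|=k}e^{-U(u)}$ is a martingale with mean $1$, and Doob's inequality gives
\begin{equation}\label{eq:doob}
 \P(\exists u:U(u)<-y)\le e^{-y}.
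\end{equation}

\begin{lemma}\label{lem:moments}
Let $k$ belong to stage $p$. Then $\Delta_k$ has mean $\kappa_p(\theta)-\theta a_p=-\kappa^*_p(a_p)$ and a finite, positive variance. Moreover $\E\zeta_k<+\infty$, and $\E\zeta_k^2<+\infty$ if $p\in B$.
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, $\E\Delta_k=\kappa_p(\theta)-\theta a_p$. By \eqref{eq:mean} and Jensen's inequality, $\kappa_p(\theta')\ge\kappa_p(\theta)+(\theta'-\theta)a_p$ for all $\theta'>0$, so $\kappa_p^*(a_p)=\theta a_p-\kappa_p(\theta)$. The variance is finite by \eqref{eq:var}. If it were zero, all points of $L_p$ would equal $a_p$. Then $\kappa_p^*$ would be infinite on $(a_p,+\infty)$, contrary to \eqref{eq:opt}.

For one family of children, write $X=\sum e^{-\Delta(u)}$, which has the law of $e^{-\kappa_p(\theta)}X_p$. We have $\xi\ge X$ and $\log_+\xi\le\log_+X+\log(\xi/X)$. For $q\in\{1,2\}$, it follows that
\[ \E[X(\log_+\xi)^q]\le 2\E[X(\log_+X)^q]+C\,\E\xi. \]
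Since $\E\xi=1+\E|\Delta_k|$, the claims on $\zeta_k$ follow from \eqref{eq:int}.
\end{proof}

Thus $g$ is affine on each stage, and equals $-nK_p^*+O(\log n)$ at the end of stage $p$. Writing $D_k$ for the distance from $k$ to the nearest end of its stage, we obtain
\begin{equation}\label{eq:g}
 |g_N|\le C\log n\qquad\text{and}\qquad g_k\ge cD_k\ind{p(k)\notin B}-C\log n.
\end{equation}
The drift of $S$ in the first stage is zero if $b=1$ and positive if $b=0$. In the last stage, it is zero if $b'=1$ and negative if $b'=0$.

\section{Random walk estimates}\label{sec:rw}

All walks in this section start from $0$ and have independent increments. The laws of these increments belong to a fixed finite family of laws with finite, positive variance.

\subsection{Classical estimates}

Let $R$ be a walk with i.i.d.\ centred increments. We quote two results. The first is a consequence of the local limit theorem, and covers both the lattice and the non-lattice case.

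\begin{theorem}[Gnedenko \cite{GK}, Stone \cite{Sto}]\label{thm:llt}
For all $r\ge0$ and all intervals $I$, we have $\P(R_r\in I)\le C(1+|I|)/\sqrt{1+r}$. Moreover, there exist $H,c_0>0$ such that $\P(R_r\in[x,x+H])\ge c_0/\sqrt r$ for all large $r$ and all $|x|\le\sqrt r$.
\end{theorem}

\begin{theorem}[Kozlov \cite{Koz}]\label{thm:ballot}
For all $r\ge0$ and $y\ge0$, we have $\P(\min_{k\le r}R_k\ge-y)\le C(1+y)/\sqrt{1+r}$.
\end{theorem}

From now on, $H$ and $c_0$ are the constants associated with the centred increments of the last stage.

Suppose that a sum $\Sigma$ of independent increments contains $r$ terms with the same law, and that an event $E$ is determined by the other terms and their marks $\zeta_k$. Conditioning on the latter and using Theorem~\ref{thm:llt}, we get
\begin{equation}\label{eq:spread}
 \P(E,\ \Sigma\in I)\le C\,\frac{1+|I|}{\sqrt{1+r}}\,\P(E).
\end{equation}
This gives the usual bound on excursions, obtained by cutting the walk in three as in \cite{AS}.

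\begin{lemma}\label{lem:three}
Let $R$ be a walk with $q$ increments. Assume that the first $i$ are i.i.d.\ and centred, that so are the last $j$, where $i+j\le q$, and that $r$ of the remaining ones have the same law. For all $y,z\ge0$ and all intervals $I$,
\[
 \P\Big(\min_{k\le i}R_k\ge-y,\ \min_{k\le j}(R_{q-k}-R_q)\ge-z,\ R_q\in I\Big)
 \le C\frac{(1+y)(1+z)(1+|I|)}{\sqrt{(1+i)(1+j)(1+r)}}.
\]
\end{lemma}

\begin{proof}
The first two events are independent, and Theorem~\ref{thm:ballot} applies to each. We conclude by \eqref{eq:spread}.
\end{proof}

\subsection{Exponential sums along enriched random walks}

Let $h_k=m\ind{k>s}$. The lower bound in Theorem~\ref{thm:main} rests on the following estimate.

\begin{proposition}\label{prop:good}
There exist $\Gamma\ge1$ and $c>0$ such that
\[ \P\Big(S_N\in[m,m+H],\ \sum_{k=1}^Ne^{\zeta_k-(S_k-h_k)/2}\le\Gamma\Big)\ge ce^{-m}. \]
\end{proposition}

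We prove it with two lemmas. The first one handles the first $s$ steps and, after time-reversal, the last $s$ steps.

\begin{lemma}\label{lem:start}
Let $(Y_k,\chi_k)$ be i.i.d.\ pairs such that $\chi_1\ge|Y_1|$, and $Y_1$ has mean $\mu\ge0$ and variance $\sigma^2\in(0,+\infty)$. Assume that $\E\chi_1<+\infty$, and that $\E\chi_1^2<+\infty$ if $\mu=0$. Set $R_k=Y_1+\cdots+Y_k$ and $Z_r=\log\sum_{k=1}^re^{\chi_k-R_k}$. There exist $A>0$ and $\eta\in(0,1)$ such that for all large $r$,
\[ \P\big(Z_r\le A,\ \eta\sqrt r\le R_r-\mu r\le\sqrt r/\eta\big)\ge c\,r^{-\ind{\mu=0}/2}. \]
\end{lemma}

\begin{proof}
If $\mu>0$, then $\sup_rZ_r<+\infty$ a.s.\ by the law of large numbers. The claim follows from the central limit theorem, with $\eta=1/2$ and $A$ large.

Assume now that $\mu=0$. We have $Z_r\ge0$, and $Z_r\ge-R_k$ for all $k\le r$. Theorem~\ref{thm:ballot} and the central limit theorem therefore give
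\begin{equation}\label{eq:Z}
 \P(Z_r\le x)\le C(1+x)/\sqrt r\quad\text{for }x\ge0,\qquad \E Z_r\ge c\sqrt r\quad\text{for large }r.
\end{equation}
Separating the first step, we write $e^{Z_{r+1}}=e^{-Y_1}(e^{\chi_1}+e^{Z'_r})$, where $Z'_r$ is a copy of $Z_r$ independent of $(Y_1,\chi_1)$. As $Z_r$ is integrable and $\E Y_1=0$, we get
\begin{equation}\label{eq:incr}
 \delta_r:=\E Z_{r+1}-\E Z_r=\E\log\big(1+e^{\chi_1-Z'_r}\big)=\int_0^{+\infty}\P(Z_r\le x)\psi(x)\,dx,
\end{equation}
where $\psi(x)=\E[(1+e^{x-\chi_1})^{-1}]\le\E\min(1,e^{\chi_1-x})$. Since $\E\chi_1^2<+\infty$, the function $(1+x)\psi(x)$ is integrable on $\R_+$.

By \eqref{eq:Z} and \eqref{eq:incr} we have $\delta_r\le C/\sqrt r$, hence $\E Z_r\le C\sqrt r$. Moreover $(\delta_r)$ is non-increasing, because $(Z_r)$ increases. For every integer $J$ and all large $r$, it follows that
\[ Jr\delta_r\ge\E Z_{Jr}-\E Z_r\ge(c\sqrt J-C)\sqrt r. \]
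Taking $J$ large gives $\delta_r\ge c/\sqrt r$. Using \eqref{eq:Z} and \eqref{eq:incr} again, we obtain
\[ \frac c{\sqrt r}\le A\,\P(Z_r\le A)+\frac C{\sqrt r}\int_A^{+\infty}(1+x)\psi(x)\,dx. \]
We can thus fix $A$ and $c_1>0$ such that $\P(Z_r\le A)\ge c_1/\sqrt r$ for all large $r$.

It remains to locate $R_r$. Let $\tau=\inf\{k:R_k<-A\}$, so that $Z_r\le A$ implies $\tau>r$. By Lemma~\ref{lem:three} with $i=\floor{r/2}$ and $j=0$,
\[ \P(\tau>r,\ R_r<\eta\sqrt r)\le C(1+\eta\sqrt r)/r. \]
By Wald's identity and Theorem~\ref{thm:ballot}, $\E R_{\tau\wedge r}^2=\sigma^2\E(\tau\wedge r)\le C\sqrt r$. Markov's inequality then gives
\[ \P(\tau>r,\ R_r>\sqrt r/\eta)\le C\eta^2/\sqrt r. \]
For $\eta$ small and $r$ large, these two bounds add up to less than $c_1/(2\sqrt r)$.
\end{proof}

The second lemma joins the two ends. It treats all the interfaces of the block at once.

\begin{lemma}\label{lem:bridge}
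Let $\eta\in(0,1)$, and set $R_k=(S_k-g_k)-(S_s-g_s)$ for $k\ge s$. There exists $c>0$ such that for all $x,z\in[\eta\sqrt n,\sqrt n/\eta]$, the following hold together with probability at least $c/\sqrt n$:
\begin{enumerate}
 \item[(i)] $x+R_{N-s}\in[z,z+H]$;
 \item[(ii)] $x+R_k\ge\eta\sqrt n/4$ for all $s<k\le N-s$;
 \item[(iii)] $2\zeta_k\le g_k+\eta\sqrt n/8$ for all $s<k\le N-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\floor{\epsilon n}\le s$, with $\epsilon>0$ to be chosen. Let $R'$ be the walk made of the last $r$ increments of $R$ up to time $N-s$, all of which belong to the last stage. If $\min R'<-\eta\sqrt n/4$, then one of the two halves of $R'$, seen as a walk started from $0$, goes below $-\eta\sqrt n/8$. By Kolmogorov's inequality, this has probability at most $C\epsilon/\eta^2$ for each half. We apply \eqref{eq:spread} to the other half, and find that for $|w|\le\sqrt r$,
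\begin{equation}\label{eq:short}
 \P\big(R'_r\in[w,w+H],\ \min R'\ge-\eta\sqrt n/4\big)\ge\frac{c_0-C\epsilon/\eta^2}{\sqrt r}.
\end{equation}
We fix $\epsilon$ so that the numerator is positive.

By Donsker's theorem in each stage, the rescaled walk $R$ converges to a Brownian motion with piecewise constant, positive variance. This process stays in any given tube around a line segment issued from $0$ with positive probability. Hence, with probability at least $c$, the path $(x+R_k,\ s\le k\le N-s-r)$ stays within $\frac12\min(\eta,\sqrt\epsilon)\sqrt n$ of the linear interpolation from $x$ to $z$. This bound is uniform, as one sees along subsequences on which $x/\sqrt n$ and $z/\sqrt n$ converge. Such a path stays above $\eta\sqrt n/2$ and ends within $\sqrt r$ of $z$. By \eqref{eq:short}, (i) and (ii) hold together with probability at least $c/\sqrt n$.

By a union bound and \eqref{eq:spread}, the probability that (i) holds and (iii) fails is at most
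\[ \frac C{\sqrt n}\sum_{k\le N}\P(2\zeta_k>g_k+\eta\sqrt n/8). \]
We bound the sum using \eqref{eq:g}. Let $\zeta$ have the law of the marks in stage $p$. This stage contributes at most $n\P(\zeta>c\sqrt n)$ if $p\in B$, and at most $2\sum_{j\ge0}\P(\zeta>cj+c\sqrt n)$ otherwise. Both quantities tend to $0$, by Lemma~\ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $\widehat S_j=S_{N-j}-S_N$. We apply Lemma~\ref{lem:start} to the pairs $(\Delta_k/2,\zeta_k)_{k\le s}$, and to the pairs $(-\Delta_{N+1-j}/2,2\zeta_{N+1-j})_{j\le s}$. These two families are independent. For suitable $A$ and $\eta$, with probability at least $cn^{-(b+b')/2}$, we thus have
\begin{equation}\label{eq:ends}
 \sum_{k=1}^se^{\zeta_k-S_k/2}\le e^A,\qquad\sum_{j=1}^se^{2\zeta_{N+1-j}-\widehat S_j/2}\le e^A,
\end{equation}
and both $x=S_s-g_s$ and $z=\widehat S_s-\E\widehat S_s+m-g_N$ belong to $[\eta\sqrt n,\sqrt n/\eta]$. Here we used that $m-g_N=O(\log n)$.

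Conditionally on these $2s$ steps, (i)--(iii) of Lemma~\ref{lem:bridge} hold with probability at least $c/\sqrt n$. So all these events occur together with probability at least $ce^{-m}$. Suppose that they do.

Since $S_N-m=x+R_{N-s}-z$, (i) gives $S_N\in[m,m+H]$. By (ii) and (iii), the terms with $s<k\le N-s$ in the sum of the proposition add up to at most $Ne^{m/2-\eta\sqrt n/16}\le1$. For $k=N+1-j$ with $1\le j\le s$, we have
\[ S_k-m\ge S_k-S_N=\widehat S_j+\Delta_k\ge\widehat S_j-\zeta_k. \]
The remaining terms are therefore bounded by those of \eqref{eq:ends}, and we may take $\Gamma=2e^A+1$.
\end{proof}

\section{Bounds on the maximal displacement}\label{sec:tail}

\subsection{The case of a single block}\label{sec:mono}

\subsubsection{Upper bound through the partition function}

\begin{proposition}\label{prop:upper}
Let $1<\beta<3/2$ and $W=\sum_{|u|=N}e^{\beta(m-U(u))}$. For all $y\ge0$,
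\[ \P(W\ge e^{\beta y})\le C(1+y)e^{-y}. \]
In particular, $\E(W^q)$ is bounded in $n$ for every $q\in(0,1/\beta)$.
\end{proposition}

\begin{proof}
Let $i=bs$ and $j=b's$, so that $e^m\le C\sqrt{n(1+i)(1+j)}$. For $0\le r\le j$, we call an individual $v$ of generation $N-r$ a \emph{record} if
\[ U(v_k)\ge-y\ \text{ for }k\le i,\qquad U(v_k)\ge U(v)\ \text{ for }N-j\le k\le N-r. \]
Let $E_r$ be the same event for the walk $S$. By Lemma~\ref{lem:three},
\begin{equation}\label{eq:record}
 \sup_{x\in\R}\P(E_r,\ S_{N-r}\in[x,x+1])\le\frac{C(1+y)}{\sqrt{n(1+i)(1+j-r)}}.
\end{equation}
For $|v|=N-r$, we set
\[ W^+(v)=\sum_{|u|=N,\,u\ge v}e^{-\beta(U(u)-U(v))}\ind{U(u_k)\ge U(v),\ N-r\le k\le N}. \]
This variable is independent of $\calF_{N-r}$. Let $w_r$ be its mean, and let $R$ be the walk made of the last $r$ increments of $S$. These increments are centred, since $r>0$ forces $b'=1$. We apply Lemma~\ref{lem:mto}, then Lemma~\ref{lem:three} with three groups of $\floor{r/3}$ increments and $z=x+1$:
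\begin{equation}\label{eq:wr}
 w_r\le\sum_{x=0}^{+\infty}e^{-(\beta-1)x}\,\P\Big(\min_{k\le r}R_k\ge0,\ R_r\in[x,x+1]\Big)\le C(1+r)^{-3/2}.
\end{equation}

Suppose that no individual goes below $-y$. For each $u$ of generation $N$, an ancestor which minimizes $U(u_k)$ over $N-j\le k\le N$ is a record. Hence $W\le\sum_{v\text{ record}}e^{\beta(m-U(v))}W^+(v)$. The function $\min(1,\cdot)$ is subadditive and concave on $\R_+$. So \eqref{eq:doob} and Lemma~\ref{lem:mto} give
\begin{align*}
 \P(W\ge e^{\beta y})
 &\le e^{-y}+\E\sum_{v\text{ record}}\min\big(1,e^{\beta(m-y-U(v))}W^+(v)\big)\\
 &\le e^{-y}+\sum_{r=0}^j\E\Big[e^{S_{N-r}}\min\big(1,e^{\beta(m-y-S_{N-r})}w_r\big)\mathbf 1_{E_r}\Big].
\end{align*}
As $\beta>1$, we have $\sum_{x\in\Z}e^{x}\min(1,\omega e^{-\beta x})\le C\omega^{1/\beta}$ for all $\omega\ge0$. We split each expectation according to the integer part of $S_{N-r}$, and use \eqref{eq:record} and \eqref{eq:wr}. This yields
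\[
 \P(W\ge e^{\beta y})\le e^{-y}+\frac{C(1+y)e^{m-y}}{\sqrt{n(1+i)}}\sum_{r=0}^j\frac{(1+r)^{-3/(2\beta)}}{\sqrt{1+j-r}}.
\]
Since $3/(2\beta)>1$, the last sum is at most $C/\sqrt{1+j}$, and the result follows.
\end{proof}

\subsubsection{Lower bound through a second moment}

\begin{proposition}\label{prop:lower}
There exists $c_*\in(0,1)$ such that $\P(\min_{|u|=N}U(u)\le m+H)\ge c_*$.
\end{proposition}

\begin{proof}
For $|u|=N$, let $\rho_k(u)=e^{\zeta(u_k)-(U(u_k)-h_k)/2}$. We say that $u$ is \emph{good} if
\[ U(u)\in[m,m+H]\qquad\text{and}\qquad\sum_{k=1}^N\rho_k(u)\le\Gamma, \]
and denote by $G$ the number of good individuals. By Lemma~\ref{lem:mto} and Proposition~\ref{prop:good}, we have $c\le\E G<+\infty$. As $\P(G\ge1)\ge(\E G)^2/\E(G^2)$, it suffices to prove that $\E(G^2)\le C\,\E G$.

Let $|v|=k\ge1$. The number of good $u\ge v$ is at most
\[ G(v)=\#\big\{u\ge v:\ |u|=N,\ U(u)\in[m,m+H],\ U(u_q)\ge h_q-2\log\Gamma\text{ for }k\le q\le N\big\}. \]
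We claim that
\begin{equation}\label{eq:desc}
 \E[G(v)\,|\,\calF_k]\le C\big(1+|U(v)-h_k|\big)e^{h_k-U(v)}.
\end{equation}
By Lemma~\ref{lem:mto}, the left-hand side is at most $e^{m+H-U(v)}$ times the probability that the walk, started from $U(v)$ at time $k$, satisfies the constraints defining $G(v)$. If $k>s$, we bound this probability by $1$. If $k\le s$, Lemma~\ref{lem:three} with $i=bs$, $j=b's$, $r=s$ and $z=H+2\log\Gamma$ bounds it by $C(1+|U(v)|)e^{-m}$. This proves \eqref{eq:desc}.

Now let $u$ be good, let $1\le k\le N$, and set $w=U(u_{k-1})-h_k$. By definition of $\zeta$,
\[ \max(1,\xi(u_k))\,e^{-w/2}\le\rho_k(u)\le\Gamma. \]
In particular $w\ge-2\log\Gamma$, so $(1+|w|)e^{-w/2}\le C$. Consequently,
\begin{equation}\label{eq:sib}
 \sum_{v:\,\pi v=u_{k-1}}\big(1+|U(v)-h_k|\big)e^{h_k-U(v)}\le\xi(u_k)(1+|w|)e^{-w}\le C\rho_k(u).
\end{equation}
Every other individual of generation $N$ lies in the subtree of a sibling of some $u_k$, hence
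\[ G^2\le\sum_{u\text{ good}}\Big(1+\sum_{k=1}^N\ \sum_{\pi v=u_{k-1},\,v\ne u_k}G(v)\Big). \]
For each label $u$, we condition on the point processes attached to $u_0,\ldots,u_{N-1}$. They determine whether $u$ is a good individual, as well as the positions of the siblings $v$, and they are independent of the subtrees rooted at these siblings. By \eqref{eq:desc} and \eqref{eq:sib}, we obtain $\E(G^2)\le(1+C\Gamma)\E G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We return to the whole process, in which $|n_p-nd_p|\le1$. With the notation of Section~\ref{sec:mto} for the $t$-th block, we set
\[ m^{(t)}=n\sum_{p=f_t}^{l_t}d_pa_p-\frac m{\phi_t},\qquad\text{so that}\qquad\sum_{t=1}^Tm^{(t)}=n\vis-\lambda\log n. \]
By Lemma~\ref{lem:moments}, $\sum_{p=f_t}^{l_t}d_p(\kappa_p(\phi_t)-\phi_ta_p)=K^*_{f_t-1}-K^*_{l_t}=0$. In the last generation of this block, started from the origin, we thus have
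\begin{equation}\label{eq:UV}
 \big|\phi_t(V(u)-m^{(t)})-(m-U(u))\big|\le C.
\end{equation}
Since $(\theta_p)$ is non-decreasing, an induction on $k$ shows that $\sum_{|u|=k}e^{\theta_{p(k)}V(u)}<+\infty$ a.s. Together with \eqref{eq:breed}, this shows that each $M_n$ is attained and finite. It is therefore enough to consider large $n$.

\paragraph{Upper bound.}
We choose $0<\gamma_0<\phi_1<\gamma_1<\phi_2<\cdots<\phi_T<\gamma_T$, with $\gamma_t<3\phi_t/2$ for $t\ge1$. Let $\overline M_t$ be the maximal displacement of the process made of blocks $t+1,\ldots,T$, minus $\sum_{t'>t}m^{(t')}$. Thus $\overline M_T=0$ and $\overline M_0=M_n-n\vis+\lambda\log n$.

Set $\beta=\gamma_t/\phi_t$ and $q=\gamma_{t-1}/\gamma_t<1/\beta$. By \eqref{eq:UV} and the branching property at the end of block $t$,
\[ e^{\gamma_t\overline M_{t-1}}\le C\sum_{|u|=N}e^{\beta(m-U(u))}e^{\gamma_t\overline M_t(u)}, \]
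where the $\overline M_t(u)$ are copies of $\overline M_t$, independent of that block. We raise both sides to the power $q$, and apply Jensen's inequality conditionally on the block:
\[ \E e^{\gamma_{t-1}\overline M_{t-1}}\le C\,\E(W^q)\big(\E e^{\gamma_t\overline M_t}\big)^q. \]
By Proposition~\ref{prop:upper} and downward induction on $t$, we get $\E e^{\gamma_0\overline M_0}\le C$. Therefore
\[ \P(M_n\ge n\vis-\lambda\log n+y)\le Ce^{-\gamma_0y}. \]

\paragraph{Lower bound.}
We use the standard branching argument, in each block separately. Fix an integer $j$. Each individual of generation $j$ of the block starts an independent copy of this block, with its first stage shortened by $j$. For large $n$, Proposition~\ref{prop:lower} applies to these copies, with $c_*$ and $H$ independent of $j$. Hence
\[ \limsup_{n\to+\infty}\P\Big(\min_{|u|=N}U(u)>m+H+y\Big)\le\E\Big[(1-c_*)^{\#\{|v|=j\,:\,U(v)\le y\}}\Big]. \]
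By \eqref{eq:breed}, the size of generation $j$ tends to infinity a.s. So the right-hand side tends to $0$ when $y\to+\infty$ and then $j\to+\infty$. By \eqref{eq:UV}, the maximal displacement $M^{(t)}$ of block $t$ satisfies
\[ \lim_{y\to+\infty}\limsup_{n\to+\infty}\P\big(M^{(t)}<m^{(t)}-y\big)=0. \]
Now select a rightmost individual at the end of the first block, then a rightmost descendant of it at the end of the second block, and so on. This shows that $M_n$ is at least a sum of $T$ variables distributed as $M^{(1)},\ldots,M^{(T)}$. A union bound gives
\[ \lim_{y\to+\infty}\limsup_{n\to+\infty}\P(M_n<n\vis-\lambda\log n-y)=0, \]
which completes the proof.\qed

\appendix

\section{The optimization problem}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Each $\kappa_p^*$ is convex and non-decreasing, so $\theta_p\ge0$. We have $K_P^*=0$, since otherwise $a_P$ could be increased.

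Let $p<P$. We add $\epsilon x/d_p$ to $a_p$ and $\epsilon y/d_{p+1}$ to $a_{p+1}$, with $\epsilon>0$ small. This adds $\epsilon(x+y)$ to the objective. It adds $\epsilon\theta_px+o(\epsilon)$ to $K_p^*$, and $\epsilon(\theta_px+\theta_{p+1}y)+o(\epsilon)$ to $K_q^*$ for $q>p$. If $\theta_p>\theta_{p+1}$, we take $x=-1$ and $y$ slightly larger than $1$. If $\theta_p<\theta_{p+1}$ and $K_p^*<0$, we take $y=-1$ and $x$ slightly larger than $1$. In both cases the constraints still hold and the objective increases. So neither case occurs.

Suppose finally that $\theta_1=0$, and let $l$ be the last index with $\theta_l=0$. By the above, $K_l^*=0$. For $p\le l$, the point $a_p$ minimizes $\kappa_p^*$. By \eqref{eq:breed}, there exists $a$ such that $\E\#\{\ell\in L_p:\ell\ge a\}>1$, and then
\[ \kappa_p^*(a_p)\le\kappa_p^*(a)\le-\log\E\#\{\ell\in L_p:\ell\ge a\}<0. \]
Hence $K_l^*<0$, a contradiction.
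\end{proof}

\section{On the assumptions}\label{app:hyp}

The two examples below justify Remark~\ref{rem:hyp}, and are not used elsewhere. In both, $P=1$ and all the assumptions printed in \cite{Mal} hold, but the conclusion fails.

\paragraph{Relation \eqref{eq:mean} cannot be omitted.}
Let $L_1$ consist of two independent points with density proportional to $x^{-6}e^{-x}$ on $[1,+\infty)$. Then $\kappa_1(\theta)$ is finite exactly when $\theta\le1$, and $\kappa_1'(1-)=5/4<\kappa_1(1)$. The function $\kappa_1^*$ is differentiable on $\R$, and equals $a-\kappa_1(1)$ for $a\ge5/4$. Thus $\vis=\kappa_1(1)$, $\theta_1=1$ and $\lambda=3/2$. Conditions \eqref{eq:var} and \eqref{eq:int} hold, the latter also in its printed form. But the increments of $S$ have a positive mean and a finite fourth moment, so Lemma~\ref{lem:mto} gives
\[ \P\big(M_n\ge n\vis-\tfrac74\log n\big)\le n^{7/4}\,\P\big(S_n\le\tfrac74\log n\big)\le Cn^{-1/4}. \]
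This regime is studied by Barral, Hu and Madaule \cite{BHM}.

\paragraph{The logarithm in \eqref{eq:int} cannot be that of $\widetilde X_p$.}
Let $L_1$ consist of one uniform point in $[1,2]$ and of an independent number $\nu$ of points at $0$, where $\P(\nu=k)$ is proportional to $k^{-2}(\log k)^{-3/2}$ for $k\ge2$. Then $\mu=1+\E\nu$ is finite, and so is $\kappa_1$. The function $\kappa_1^*$ is differentiable on $(-\infty,2)$ and infinite elsewhere. Conditions \eqref{eq:opt}, \eqref{eq:var} and \eqref{eq:mean} hold. As $\widetilde X_1$ is positive and bounded, the printed integrability condition holds too.

For $A\ge3$, let $E_A$ be the event that, for every $k$, no individual of generation $k$ has $\nu>A(2\mu)^k$. By Markov's inequality, $\P(E_A^c)\le2\mu/A$. Since $\E[\nu\ind{\nu>e^x}]\ge c/\sqrt x$ for $x\ge1$, there exists $c_A>0$ such that
\[
 \E\Big[\mathbf 1_{E_A}\sum_{|u|=n}e^{\theta_1(V(u)-n\vis)}\Big]
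 \le\prod_{k<n}\Big(1-e^{-\kappa_1(\theta_1)}\E\big[\nu\ind{\nu>A(2\mu)^k}\big]\Big)\le e^{-c_A\sqrt n}.
\]
Letting $n$ and then $A$ tend to infinity, we find that $\P(M_n\ge n\vis-n^{1/3})\to0$.

\end{document}
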